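\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Seminorms, Twisted Sections and Super-Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bader and Furman that Margulis
super-rigidity holds for target groups over arbitrary complete valued fields.
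An inequality for measures on seminorms produces an equivariant field of lines.
After twisting by these lines, the extension is read off from a finite
dimensional space of sections. The proof needs no algebraic coset spaces, no
regularity theorem for orbits, and no integrability.
\end{abstract}

\maketitle

\section{Introduction}

Margulis proved that an unbounded Zariski dense representation of a higher rank
lattice in an adjoint simple group over a local field extends to the ambient
group \cite[Theorem~VII.5.6]{Mar}; see also \cite[Chapter~5]{Zim}. Bader and
Furman showed that the target field need not be locally compact. The purpose of
this note is to give a simpler proof of their theorem.

\begin{theorem}[Super-rigidity over complete fields, {\cite[Theorem~1.1]{BF13}}]
\label{main}
Let ${\bf T}$ be a connected almost $l$-simple group over a local field $l$, of
$l$-rank at least two, and let $\Gamma$ be a lattice in $T={\bf T}(l)$.

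Let $k$ be a field which is complete for an absolute value, let ${\bf G}$ be a
connected adjoint $k$-simple $k$-group, and put $G={\bf G}(k)$. Then every
homomorphism $\delta:\Gamma\to G$ with Zariski dense and unbounded image is the
restriction of a continuous homomorphism $T\to G$.
\end{theorem}

The simplest earlier proof known to us is the streamlined version of \cite{BF13}
published in \cite{BF22}. It has two halves. The first obtains an equivariant map
to a non-trivial coset variety of ${\bf G}$ from the work of Bader, Duchesne and
L\'ecureux \cite{BDL} on algebraic groups acting on spaces of measures. The second
constructs initial objects in categories of equivariant maps to varieties, and
compares them for different subgroups of $T$. This half depends on local
closedness of orbits over $k$, and again on \cite{BDL}. For local $k$ there is also
the linear argument of Margulis, in which finite dimensional spaces of sections of
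a flat bundle are enlarged by centralizers \cite[Chapter~VII]{Mar},
\cite[Chapter~16]{Mor}. That argument must start from an invariant \emph{vector}
valued section. Margulis obtains one from the multiplicative ergodic theorem, at
the price of an integrability problem for non-uniform lattices.

Our main observation is that an invariant \emph{line} is enough to start the
linear argument. One twists the translation action of the split torus so that it
fixes a section of the line. By a dimension count, an element of the torus has
only finitely many twists with a fixed section, up to conjugacy. Hence the twist
is respected by the rank one subgroups which commute with that element, as these
have no finite quotients. This replaces the second half above
(\S\ref{s:twist}). A line is also much easier to find than a vector. It comes from
amenability and one inequality for seminorms, which replaces the first half
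(\S\ref{s:semi}).

No result of \cite{BF13}, \cite{BF22} or \cite{BDL} is used. We quote the
Howe--Moore theorem, Furstenberg's boundary map, and the facts on algebraic groups
stated in \S\ref{s:alg}. One of these facts, the Borel--Tits theorem, is needed only
when ${\bf T}$ is not simply connected, a case in which \cite{BF22} relies on the
work of Borel and Tits as well. We do not treat the results of \cite{BF13} on
products and on cocycles.

\subsection{Acknowledgment of sources}
Finite dimensional spaces of sections and their propagation by centralizers are
Margulis' idea. The use of the compact space of seminorms in place of projective
space is taken from \cite{BDL}. Lemma~\ref{spread} is a variant of Furstenberg's
lemma on projective measures \cite{Fur76}, and the choice of subspaces of maximal
mass is also his device \cite{Fur63}. Lemma~\ref{constant} is a special case of
\cite[Proposition~3.3]{BF22}, for which we give a direct proof, and
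Corollary~\ref{density} is a form of Borel's density theorem. The count in
Lemma~\ref{commute} imitates the classical proof of independence of characters.
The last paragraph of \S\ref{s:twist} is standard, cf.\ \cite[\S5]{BF22}. We know of
no earlier source for the twisting argument, or for the short route through
\S\ref{s:semi}.

\section{Preliminaries on algebraic groups} \label{s:alg}

Until the proof of Theorem~\ref{main} in \S\ref{s:proof}, the data of that theorem
are fixed and are subject to two further assumptions:
\begin{itemize}
\item $k$ has a countable dense subset;
\item ${\bf G}$ is absolutely simple.
\end{itemize}
The absolute value is non-trivial, because $\delta(\Gamma)$ is unbounded. We extend
it to an algebraic closure $\bar k$. All norms on a finite dimensional $k$-vector
space are equivalent, since $k$ is complete. Representations of ${\bf G}$ are finite
dimensional and defined over $k$. The group $\Gamma$ acts on them through $\delta$,
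which we often omit from the notation.

Choose a maximal $l$-split torus ${\bf S}<{\bf T}$. For each non-divisible root
$\alpha$ of ${\bf S}$, let $T_\alpha$ be the group generated by the $l$-points of the
root groups of $\alpha$ and $-\alpha$. Let $T^+$ be the group generated by all the
$T_\alpha$.

\begin{fact}[{\cite[\S\S I.1.5, I.2.3]{Mar}}] \label{plus}
The subgroup $T^+$ is closed and normal in $T$, the quotient $T/T^+$ is a compact
torsion group, and $T=T^+Z_T({\bf S})$. If ${\bf T}$ is simply connected then
$T^+=T$. No $T_\alpha$ has a proper subgroup of finite index.
\end{fact}

As $\dim{\bf S}\geq2$, the kernel of $\alpha$ in ${\bf S}(l)$ contains an element
generating an infinite discrete group. Passing to a power, we get an element
\[ a_\alpha\in{\bf S}(l)\cap T^+ \]
which \emph{commutes with $T_\alpha$ and generates an infinite discrete group}.
This is the only use of the rank assumption.

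Since ${\bf G}(\bar k)$ is a simple group, a non-trivial $k$-homomorphism
$\rho:{\bf G}\to\PGL(E)$ is a purely inseparable isogeny onto a closed
$k$-subgroup. So there is an integer $q$, equal to $1$ or to a power of the
characteristic, such that the $q$-th power of every regular function on ${\bf G}$
is pulled back from $\PGL(E)$. This gives the following.

\begin{fact} \label{isogeny}
Such a $\rho$ maps ${\bf G}(\bar k)$ homeomorphically onto $\rho({\bf G})(\bar k)$, in
the topology of the absolute value. It maps unbounded sets to unbounded sets.
\end{fact}

\begin{fact}[Borel--Tits {\cite[Theorem~8.1]{BT}}] \label{BT}
Let ${\bf T}'$ be an isotropic absolutely almost simple group over an infinite
field $l'$. Every homomorphism ${\bf T}'(l')^+\to G$ with Zariski dense image is
induced by a field embedding $\varphi:l'\to k$ followed by a $k$-isogeny
${}^\varphi{\bf T}'\to{\bf G}$. In particular it extends to a homomorphism
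${\bf T}'(l')\to G$.
\end{fact}

\section{Mixing and fields of subspaces} \label{s:erg}

Measures are completed, so that projections of Borel sets are measurable
\cite[21.10]{Kec}. We also use that a measurable homomorphism from a locally compact
second countable group to a Polish group is continuous \cite[Appendix~B]{Zim}.

The group $T^+$ need not be ergodic on $\Gamma\backslash T$, so we set
\[ H=\overline{\Gamma T^+},\qquad X=\Gamma\backslash H,\qquad Z=H\cap Z_T({\bf S}). \]
Then $\Gamma$ is a lattice in $H$, and $H$ is generated by $Z$ and the groups
$T_\alpha$. Since $\Gamma$ has dense image in $H/T^+$, the right action of $T^+$ on
$X$ is ergodic. The Howe--Moore theorem \cite{HM} says that an ergodic probability
preserving action of $T^+$ is mixing. Therefore
\begin{equation} \label{mixing}
\text{each $a_\alpha$ acts ergodically on each power $X^j$.}
\end{equation}

Let $P>Z_T({\bf S})$ be the group of $l$-points of a minimal parabolic $l$-subgroup,
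and put $B=T/P$. As $P$ is amenable, we have Furstenberg's boundary map: for every
compact metrizable $\Gamma$-space $\Omega$ there is a measurable $\Gamma$-equivariant
map $B\to\Prob(\Omega)$ \cite[\S4.3]{Zim}, \cite[\S IV.4]{Mar}. The group $H$ is
transitive on $B$, and the Bruhat decomposition identifies $T/Z_T({\bf S})=H/Z$ with
a conull subset of $B\times B$. Since $Z$ contains $a_\alpha$, it is ergodic on $X$.
Equivalently,
\begin{equation} \label{double}
\text{$\Gamma$ acts ergodically on $B\times B$.}
\end{equation}

\begin{lemma} \label{constant}
Let $a=a_\alpha$, let $E$ be a finite dimensional $k$-vector space, and let
$g\in\GL(E)$. If $\psi$ is a measurable map from $X$ to the subspaces of $E$ and
$\psi(xa)=g\psi(x)$ a.e., then $\psi$ is essentially constant.
\end{lemma}

\begin{proof}
By ergodicity $\dim\psi(x)$ is essentially constant. Taking an exterior power, we
may assume that $\psi(x)$ is a line. Replace $E$ by the smallest subspace which
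contains almost all these lines; it is $g$-invariant. Let $n=\dim E$. By Fubini's
theorem, the set of $(x_1,\dots,x_n)$ whose lines span $E$ has positive measure. It
is $a$-invariant, so it is conull by \eqref{mixing}. Hence
$\psi(x_0),\dots,\psi(x_n)$ is a projective frame for a.e.\ $(x_0,\dots,x_n)$. The
homogeneous coordinates of $\psi(y)$ in this frame define an $a$-invariant map
$X^{n+2}\to\bbP^{n-1}(k)$, which is essentially constant by \eqref{mixing}. Fixing a
generic $(x_0,\dots,x_n)$, we see that $\psi(y)$ is essentially constant.
\end{proof}

\begin{cor} \label{density}
In a continuous finite dimensional representation $d$ of $H$ over $k$, every
$\Gamma$-invariant subspace $U$ is $H$-invariant.
\end{cor}

\begin{proof}
Lemma~\ref{constant} applies to $\psi(\Gamma t)=d(t)^{-1}U$, with $g=d(a)^{-1}$. As
$\psi$ is continuous, it is constant.
\end{proof}

\section{Seminorms and the boundary} \label{s:semi}

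\begin{prop} \label{line}
There are a representation $W$ of ${\bf G}$ and a measurable $\Gamma$-equivariant map
$L:B\to\bbP(W)$ such that, for a.e.\ $b$, the line $L(b)$ is not fixed by $\Gamma$.
\end{prop}

Let $V=k^n$ be a non-trivial irreducible representation of ${\bf G}$, with standard
basis $(e_i)$ and norm $\|v\|=\sum|v_i|$. For $g\in\GL(V)$ put
$\kappa(g)=\|g\|\,\|g^{-1}\|$. This function is submultiplicative and
$\kappa(g^{-1})=\kappa(g)$. A set on which $\kappa$ is bounded has bounded image in
$\PGL(V)$. So $\kappa$ is unbounded on $\Gamma$, by Fact~\ref{isogeny}.

Let $\Omega$ be the set of seminorms $p$ on $V$ with $\max_ip(e_i)=1$, with the
topology of pointwise convergence. Every $p\in\Omega$ satisfies $p\leq\|\cdot\|$.
Thus $\Omega$ is compact, and it is metrizable because $V$ is separable. The group
$\GL(V)$ acts on $\Omega$ by homeomorphisms, $gp$ being the positive multiple of
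$p\circ g^{-1}$ which lies in $\Omega$.

\begin{defn}
A measure $\mu\in\Prob(\Omega)$ is \emph{degenerate} if $\mu\{p:p(v)=0\}>0$ for some
$v\neq0$. It is \emph{$\epsilon$-spread} if $\mu\{p:p(v)\geq\epsilon\|v\|\}>1/2$ for
every $v\in V$.
\end{defn}

\begin{lemma} \label{spread}
\begin{enumerate}
\item A non-degenerate measure is $\epsilon$-spread for some $\epsilon>0$.
\item If $\mu$ and $g\mu$ are both $\epsilon$-spread, then $\kappa(g)\leq\epsilon^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a non-zero subspace, $\mu$-almost no seminorm vanishes on it. So for
$\mu^n$-a.e.\ $(p_1,\dots,p_n)$, each $p_i$ lowers the dimension of the common kernel
of its predecessors, until that kernel is zero. Then $\max_ip_i$ is a norm, and by
equivalence of norms
\[ c(p_1,\dots,p_n)=\inf_{v\neq0}\ \max_i\,p_i(v)/\|v\|>0. \]
Choose $\epsilon>0$ with $\mu^n\{c<\epsilon\}<2^{-n}$. For every $v\neq0$,
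\[ \big(\mu\{p:p(v)<\epsilon\|v\|\}\big)^n\leq\mu^n\{c<\epsilon\}<2^{-n}. \]

(2) Let $v,w\neq0$. Two sets of measure greater than $1/2$ meet, so some $p$
satisfies both $p(v)\geq\epsilon\|v\|$ and $(gp)(gw)\geq\epsilon\|gw\|$. Write
$gp=\lambda\,p\circ g^{-1}$. Then
\[ \epsilon\|gw\|\leq\lambda p(w)\leq\lambda\|w\|,\qquad
   \|gv\|\geq(gp)(gv)=\lambda p(v)\geq\lambda\epsilon\|v\|. \]
Hence $\|gw\|/\|w\|\leq\epsilon^{-2}\|gv\|/\|v\|$. Take the supremum over $w$ and the
infimum over $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{line}]
Let $b\mapsto\mu_b\in\Prob(\Omega)$ be a boundary map. As $\Gamma$ is countable, we
may take it Borel and strictly equivariant on an invariant conull Borel set, to
which we restrict.

We claim that almost every $\mu_b$ is degenerate. Otherwise, by
Lemma~\ref{spread}(1), the set $A=\{b:\mu_b\text{ is $\epsilon$-spread}\}$ is non-null
for some $\epsilon>0$. Let $\gamma\in\Gamma$. By \eqref{double} there is
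$\gamma'\in\Gamma$ such that $\gamma'(A\times A)$ meets $A\times\gamma A$. Thus both
$\gamma'A$ and $\gamma^{-1}\gamma'A$ meet $A$, and Lemma~\ref{spread}(2) gives
\[ \kappa(\gamma)\leq\kappa(\gamma')\,\kappa(\gamma^{-1}\gamma')\leq\epsilon^{-4}. \]
This contradicts the unboundedness of $\kappa$ on $\Gamma$, and proves the claim.

For a subspace $U\subset V$ put $w_b(U)=\mu_b\{p:p|_U=0\}$. Let $r$ be the largest
dimension of a subspace with $w_b(U)>0$. Then $r>0$ by the claim, and $r<n$ because
$0\notin\Omega$. If $U\neq U'$ both have dimension $r$ then $w_b(U+U')=0$, so the
events $p|_U=0$ and $p|_{U'}=0$ are almost disjoint. Hence
$\sum_{\dim U=r}w_b(U)\leq1$. It follows that $w_b$ attains its maximum on the
Grassmannian $\Gr_r(V)$, and does so at finitely many points
$U_1(b),\dots,U_m(b)$.

The function $(b,U)\mapsto w_b(U)$ is Borel, since the condition $p|_U=0$ is closed.
So $r$ is measurable in $b$, and by the Lusin--Novikov theorem \cite[18.10]{Kec} so
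are $m$ and a suitable enumeration of the $U_i(b)$. The numbers $r$ and $m$ are
$\Gamma$-invariant, hence essentially constant. Define
\[ W=\Sym^m\big({\textstyle\bigwedge^r}V\big),\qquad
   L(b)=\prod_{i=1}^m{\textstyle\bigwedge^r}U_i(b), \]
the product being taken in the symmetric algebra. The map $L$ is equivariant.
Suppose that $\Gamma$ fixes $L(b)$. By unique factorization it permutes the $U_i(b)$,
so a subgroup of finite index preserves $U_1(b)$. The image of this subgroup is
Zariski dense in the connected group ${\bf G}$. This contradicts the irreducibility
of $V$.
\end{proof}

\section{Twisted sections} \label{s:twist}

We keep $W$ and $L$ from Proposition~\ref{line}. The next theorem is the core of the
proof.

\begin{theorem} \label{projective}
There is a subrepresentation $W'\subset W$ such that $\rho:{\bf G}\to\PGL(W')$ is
non-trivial and $\rho\circ\delta$ extends to a continuous homomorphism
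$d_0:H\to\PGL(W')$.
\end{theorem}

Consider, modulo null sets,
\begin{itemize}
\item the $k$-vector space $M$ of measurable maps $f:H\to W$ such that
$f(\gamma t)=\delta(\gamma)f(t)$ for all $\gamma\in\Gamma$;
\item the group $\Lambda$ of measurable functions $X\to k^\times$, viewed as functions
on $H$.
\end{itemize}
The semidirect product $\Lambda\rtimes H$ acts linearly on $M$: the element
$g=\theta z$ acts by
\[ (gf)(t)=\theta(t)f(tz). \]

\begin{defn}
An element $g=\theta z$ as above is a \emph{lift} of $z\in H$. We write $N(g)$ for the
sum of all finite dimensional $g$-invariant subspaces of $M$.
\end{defn}

An element which commutes with $g$ preserves $N(g)$. For a finite dimensional
subspace $N\subset M$, choosing representatives of a basis gives linear evaluation
maps ${\rm ev}_t:N\to W$, $f\mapsto f(t)$. If $N$ is invariant under $g=\theta z$ then,
for a.e.\ $t$,
\begin{equation} \label{eval}
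{\rm ev}_{\gamma t}=\delta(\gamma)\circ{\rm ev}_t,\qquad
{\rm ev}_t\circ g=\theta(t)\,{\rm ev}_{tz}.
\end{equation}
The proof of the theorem rests on two lemmas.

\begin{lemma} \label{finite}
If $g$ is a lift of $a=a_\alpha$, then $N(g)$ is finite dimensional and
${\rm ev}_t:N(g)\to W$ is injective for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $N$ be finite dimensional and $g$-invariant. By \eqref{eval}, the subspace
$\Ker{\rm ev}_t\subset N$ depends only on $\Gamma t$, and
$\Ker{\rm ev}_{ta}=g^{-1}\Ker{\rm ev}_t$. By Lemma~\ref{constant} it is essentially
constant. Its elements therefore vanish a.e., so it is zero. In particular
$\dim N\leq\dim W$. Since $N(g)$ is a directed union of such spaces, it is one of
them.
\end{proof}

\begin{lemma} \label{commute}
Let $g$ be a lift of $a=a_\alpha$ which fixes a non-zero element of $M$. Then every
$z\in T_\alpha$ has a lift commuting with $g$.
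\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $\Lambda$-conjugacy classes of those lifts of $a$ which
fix a non-zero element of $M$. We first show that $|\mathcal C|\leq\dim W$.

Let $g_0,\dots,g_j$ represent distinct classes, and let $f_i\neq0$ be fixed by $g_i$.
It suffices to show that $f_0(t),\dots,f_j(t)$ are a.e.\ linearly independent. For
any subfamily, the dimension of the span of the $f_i(t)$ is an $a$-invariant function
on $X$. So each subfamily is either a.e.\ independent or a.e.\ dependent. Suppose the
family is dependent, and pass to a minimal dependent subfamily. Then $j\geq1$ and
\[ f_0=c_1f_1+\dots+c_jf_j, \]
where the functions $c_i$ are unique, hence $\Gamma$-invariant. By minimality they are
a.e.\ non-zero, so $c_i\in\Lambda$. Replacing $f_i$ by $c_if_i$ and $g_i$ by
$c_ig_ic_i^{-1}$, we may assume that $c_i=1$. Write $g_0=\lambda_ig_i$ with
$\lambda_i\in\Lambda$. Applying $g_0$ gives
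\[ f_0=\lambda_1f_1+\dots+\lambda_jf_j. \]
By uniqueness $\lambda_i=1$, so $g_0=g_1$. This is a contradiction.

The group $T_\alpha$ commutes with $a$, so it acts on the finite set $\mathcal C$ by
conjugation. It has no proper subgroup of finite index, so this action is trivial.
Thus for $z\in T_\alpha$ there is $c\in\Lambda$ with $zgz^{-1}=c^{-1}gc$. The lift $cz$
commutes with $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projective}]
Choose $f\in M$ such that $f(t)$ spans $L(tP)$ for a.e.\ $t$. To do so, make a
measurable choice on a fundamental domain of $\Gamma$ and extend it equivariantly.
For $s\in Z\subset P$ the vectors $f(ts)$ and $f(t)$ span the same line, so $s$ has a
unique lift $\tilde s$ which fixes $f$. By uniqueness, $s\mapsto\tilde s$ is a
homomorphism.

Each $a_\alpha$ is central in $Z$, so every $\tilde s$ preserves $N(\tilde a_\alpha)$.
This space is finite dimensional by Lemma~\ref{finite}. Taking $s=a_\beta$ we get
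$N(\tilde a_\alpha)\subset N(\tilde a_\beta)$ for all $\alpha,\beta$. So these spaces
are all equal to one space $N$, which contains $f$. Every element of $Z$ has a lift
preserving $N$. By Lemma~\ref{commute}, so does every element of every $T_\alpha$.
These groups generate $H$, and therefore
\[ \text{every $z\in H$ has a lift which preserves $N$.} \]

By \eqref{eval}, the map $t\mapsto{\rm ev}_t(N)$ is invariant under all right
translations. Its essential value $W'$ is $\Gamma$-invariant, hence
${\bf G}$-invariant. It contains almost every line $L(b)$, so
$\rho:{\bf G}\to\PGL(W')$ is non-trivial.

By Lemma~\ref{finite}, ${\rm ev}_t:N\to W'$ is a.e.\ an isomorphism. Fix an
identification of $N$ with $W'$, and let $\phi(t)\in\PGL(W')$ be the class of
${\rm ev}_t$. By \eqref{eval}, for each $z\in H$ there is $D(z)\in\PGL(W')$ such that,
for a.e.\ $t$,
\[ \phi(\gamma t)=\rho(\delta(\gamma))\,\phi(t),\qquad \phi(tz)=\phi(t)D(z). \]
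The second identity shows that $D$ is a homomorphism. It is measurable by Fubini's
theorem, hence continuous. The map $t\mapsto\phi(t)D(t)^{-1}$ is invariant under all
right translations, so it is a.e.\ equal to a constant $h$. The first identity now
reads $hD(\gamma)=\rho(\delta(\gamma))h$. We take $d_0=hDh^{-1}$.
\end{proof}

\section{Higher rank Super-Rigidity} \label{s:proof}

It remains to pass from $\PGL(W')$ to $G$, and from $H$ to $T$.

\begin{prop} \label{onH}
The homomorphism $\delta$ extends to a continuous homomorphism $d:H\to G$.
\end{prop}

\begin{proof}
Take $\rho$ and $d_0$ from Theorem~\ref{projective}. Through $d_0$, the group $H$ acts
by translations on the coordinate ring of $\PGL(W')$, which is a union of finite
dimensional invariant subspaces. The ideal of $\rho({\bf G})$ is $\Gamma$-invariant. By
Corollary~\ref{density}, applied in each of these subspaces, it is $H$-invariant.
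Thus $d_0(H)\subset\rho({\bf G})$. By Fact~\ref{isogeny},
$d=\rho^{-1}\circ d_0:H\to{\bf G}(\bar k)$ is a continuous homomorphism extending
$\delta$.

We check that $d$ takes values in $k$-points, which is an issue only in positive
characteristic. Embed ${\bf G}$ in some $\GL_m$ over $k$, and let $a=a_\alpha$. By
ergodicity $\Gamma t\langle a\rangle$ is dense in $H$ for some $t$. So $\Gamma$ and
$tat^{-1}$ generate a dense subgroup of $H$. The entries of $d(tat^{-1})$ generate a
finite extension $F$ of $k$. It is complete, hence closed in $\bar k$, and so
$d(H)\subset\GL_m(F)$. View $F^m$ as a finite dimensional representation of $H$ over
$k$. Its subspace $k^m$ is $\Gamma$-invariant, hence $H$-invariant by
Corollary~\ref{density}. Thus $d(H)\subset G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first arrange the two assumptions of \S\ref{s:alg}. The group ${\bf G}$ is the
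restriction of scalars of an adjoint absolutely simple group ${\bf G}'$ over a finite
separable extension $k'$ of $k$ \cite[\S I.1.7]{Mar}. The identification
$G={\bf G}'(k')$ respects the topology and the bounded sets, and $\delta(\Gamma)$ is
Zariski dense in ${\bf G}'$. So we may assume that ${\bf G}$ is absolutely simple. As
$\Gamma$ is countable, both ${\bf G}$ and $\delta$ are defined over a countable subfield
of $k$. We replace $k$ by the closure of that subfield.

Now Proposition~\ref{onH} gives $d:H\to G$. If ${\bf T}$ is simply connected then $H=T$
and the proof is complete.

In general, the Zariski closure of $d(T^+)$ is normalized by $\delta(\Gamma)$, so it is
normal in ${\bf G}$. It is non-trivial, because otherwise $d(H)$ would be an image of
the compact group $H/T^+$, and hence bounded. So $d(T^+)$ is Zariski dense, and its
centralizer in $G$ is trivial.

The adjoint group of ${\bf T}$ is the restriction of scalars of an absolutely simple
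group ${\bf T}'$ over a finite extension $l'$ of $l$. The resulting map
$\pi:T\to{\bf T}'(l')$ has central kernel and maps $T^+$ onto ${\bf T}'(l')^+$
\cite[\S\S I.1.5, I.1.7]{Mar}. As $d(T^+)$ has trivial center, $d|_{T^+}$ factors
through $\pi$. By Fact~\ref{BT} it extends to a homomorphism $d':T\to G$. Since
$d(T^+)$ has trivial centralizer, the graph of $d'$ is
\[ \{(t,g)\in T\times G:\ g\,d(u)\,g^{-1}=d(tut^{-1})\ \text{ for all }u\in T^+\}. \]
This set is closed, so $d'$ is Borel \cite[14.12]{Kec} and hence continuous. It also
contains $(\gamma,\delta(\gamma))$ for every $\gamma\in\Gamma$, so $d'|_\Gamma=\delta$.
\end{proof}

\end{document}
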